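\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Boundary regularity in plasticity with hardening]{Fractional regularity and failure of $W^{2,2}$ regularity\\ at the boundary\\ in plasticity with hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in quasistatic plasticity with linear kinematic hardening, stresses and strains are differentiable up to the boundary of every order less than $3/4$, for any convex elastic domain. The best order previously known was $3/5$. In dimension three, we show that full differentiability, which holds in the interior, can fail at a flat boundary for the von Mises model.
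\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper deals with the smoothness near the boundary of elasto-plastic evolutions with linear hardening. The unknowns are a displacement $u$ and an internal variable $p$, defined on $(0,T)\times\Omega$. They determine the stress $\sigma$ and the driving force $\xi$ through
\begin{equation}\label{law}
\sigma=\CC\,(e(u)-B\,p),\qquad \xi=B^{\top}\sigma-\HH\,p,
\end{equation}
where $e(u)$ is the symmetric gradient. The evolution is governed by the flow rule
\begin{equation}\label{flow}
\xi\in K,\qquad (\xi-\widetilde\xi\,)\cdot\dot p\ge 0\quad\mbox{ for every }\widetilde\xi\in K,
\end{equation}
and by the equilibrium conditions
\begin{equation}\label{equil}
u-u_D\in W^{1,2}_\Gamma(\Omega),\qquad \int_\Omega(\sigma-\sigma_D):e(\varphi)\,dx=0\quad\mbox{ for every }\varphi\in W^{1,2}_\Gamma(\Omega).
\end{equation}
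Here $\Omega\subset\R^N$, $N\ge2$, is a bounded domain of class $C^{1,1}$ and $\Gamma$ is a nonempty union of components of $\partial\Omega$. The space $W^{1,2}_\Gamma$ consists of the fields vanishing on $\Gamma$. The variable $p$ ranges in a Euclidean space $Z$, and $B$ is a linear map from $Z$ to the space $\mathbb S$ of symmetric matrices. The tensors $\CC$ and $\HH$ are constant, symmetric and positive definite. The set $K\subset Z$ is closed and convex, with $0\in K$. The datum $\sigma_D$ encodes the body force $f=-\dive\sigma_D$ and the traction on $\partial\Omega\setminus\Gamma$.

The model case is {\it von Mises plasticity with kinematic hardening}. There $Z$ is the space of trace-free symmetric matrices, $B$ is the inclusion and
\begin{equation}\label{mises}
\CC e=2\,G\dev e+k_0\,(\tr e)\,\mathrm{Id},\qquad \HH p=H\,p,\qquad K=\{|\xi|\le\kappa\},
\end{equation}
with $G,k_0,H,\kappa>0$. Combined kinematic and isotropic hardening also fits \eqref{law}--\eqref{equil}.

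A {\it solution} is a pair $(u,p)\in W^{1,2}(0,T;W^{1,2}(\Omega)\times L^2(\Omega))$ satisfying \eqref{law}--\eqref{equil} almost everywhere. Existence and uniqueness for admissible initial states are classical, see \cite{HR,Jo}. We work under the natural assumptions
\begin{equation}\label{data}
u_D\in W^{2,\infty}(0,T;W^{2,2}(\Omega)),\quad \sigma_D\in W^{2,\infty}(0,T;W^{1,2}(\Omega)),\quad p(0)\in W^{1,2}(\Omega).
\end{equation}
For such data, $\nabla u$, $\sigma$ and $p$ have one full derivative in $L^2$ in the interior, and also along the boundary, see \cite{Se,AN,Kn2}. It has been an open problem to decide whether
\begin{equation}\label{question}
u\in L^\infty(0,T;W^{2,2}(\Omega))\qquad\mbox{ and }\qquad \sigma,\,p\in L^\infty(0,T;W^{1,2}(\Omega)),
\end{equation}
and more generally to find how much differentiability survives in the normal direction, see \cite{AN,Kn2,BFS}. Regularity at least as strong as \eqref{question} is the usual hypothesis behind optimal finite element error bounds, as in \cite{HR}. For an elliptic system, the normal derivative is recovered from the equation. Here the stress depends on the whole history of the strain, and that argument breaks down.

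\subsection{Main results}
We begin with the positive result. The anisotropic spaces in the statement are recalled in Section \ref{sec:2}.

\begin{teo}[Fractional regularity up to the boundary]\label{teo:A}
Let $(u,p)$ be a solution, with data satisfying \eqref{data}. Then for every $0<s<3/4$ we have
\[
\nabla u,\ \sigma,\ p\in L^\infty(0,T;W^{s,2}(\Omega))\qquad\mbox{ and }\qquad \nabla\dot u,\ \dot\sigma,\ \dot p\in L^2(0,T;W^{\frac s2,2}(\Omega)).
\]
In coordinates which flatten the boundary, $\nabla u(t)$, $\sigma(t)$ and $p(t)$ are bounded in $\mathcal N^{\mathbf t,2}_\infty$, with $\mathbf t=(1,\dots,1,s)$. Moreover,
\[
\nabla u,\ \sigma,\ p\in L^\infty(0,T;L^q(\Omega)),\qquad\mbox{ for every }1\le q<\frac{6\,N+2}{3\,N-5}.
\]
The corresponding bounds do not depend on $K$.
\end{teo}

\begin{oss}[Comparison with previous results, part I]
Alber and Nesenenko \cite{AN} obtained every order $s<1/3$, and Knees \cite{Kn1,Kn2} every order $s<1/2$. These papers cover rate-dependent flow rules as well, and those of Knees need fewer time derivatives of the data. Frehse and L\"obach \cite{FL1} went slightly beyond $1/2$. The best result known to us is due to Bul\'{\i}\v{c}ek, Frehse and Specovius-Neugebauer \cite{BFS}. For the von Mises condition, they reach the normal orders $3/5$ for the stress and $1/5$ for its rate, up to an arbitrarily small loss. Theorem \ref{teo:A} replaces these by $3/4$ and $3/8$, for every convex $K$. It does not cover purely isotropic hardening, also treated in \cite{FL1,BFS}, where $\HH$ is degenerate.
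\end{oss}

Our second result answers \eqref{question} in the negative, already in the model case.

\begin{teo}[Failure of full regularity in dimension $3$]\label{teo:B}
Let $N=3$ and consider \eqref{mises}, with arbitrary $G,k_0,H,\kappa>0$. Let $\Omega$ be a smooth bounded domain which coincides with a half-space near one of its boundary points, and let $\Gamma=\partial\Omega$. There exist
\[
u_D\in C^\infty([0,T];W^{2,2}(\Omega)),\qquad \sigma_D\in C^\infty([0,T];W^{1,2}(\Omega)),
\]
and a solution with $p(0)\in W^{1,2}(\Omega)$, such that
\[
u(T)\notin W^{2,2}(\Omega),\qquad \sigma(T)\notin W^{1,2}(\Omega),\qquad p(T)\notin W^{1,2}(\Omega).
\]
In particular, each of the three assertions in \eqref{question} is false.
\end{teo}

\begin{oss}[Comparison with previous results, part II]
We know of no earlier example of this kind for a model with hardening. The domain has no corners, the boundary condition does not change type, and the material is homogeneous and isotropic.

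Two questions are left open. We do not determine the exact threshold, which lies between $3/4$ and $1$. Also, the data in Theorem \ref{teo:B} have the spatial regularity \eqref{data} of the interior theory, but they are not smooth in space. We make no claim about \eqref{question} for spatially smooth data, or for $N=2$.
\end{oss}

\subsection{Some comments on the proofs}
The strategy for Theorem \ref{teo:A} comes from the work of Brasco, Leone, Pisante and Verde \cite{BLPV} on orthotropic functionals. They record a separate order of differentiability for each direction. They then turn this information into integrability by a Nikol'ski\u{\i} embedding, and insert the integrability back into the estimate of finite differences in the bad directions.

We run this cycle once, keeping track of components as well as directions. In the tangential directions the solution has order $1$ and its rate has order $1/2$. The equations transfer both orders to the normal direction, but only for
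\[
g=\big(\mbox{normal traction},\ \mbox{tangential derivatives of }u\big).
\]
By the embedding in the normal variable, $\dot g$ can hardly concentrate near the boundary. Now the flow rule bounds {\it all} the rates pointwise by $|\dot g|$ and the data. Such a bound transfers no differentiability, but it does transfer integrability. Finally, we arrange the estimate of normal differences so that its critical terms live in a strip of width $h$, where this integrability gains a factor of almost $\sqrt h$.

The starting estimates, Lemma \ref{lm:time} and Proposition \ref{prop:tan}, are known in substance. Tangential differentiability is in \cite{AN,Kn2}, and the half derivatives of the rates are due to Frehse and his coauthors \cite{FL2,FS,BFS}. We prove them in the generality we need. The special role of $g$ is also exploited in \cite{AN,BFS}. The new steps are Corollary \ref{coro:strip} and its use in Proposition \ref{prop:nor}.

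This directional information also tells us what a counterexample must look like: a layer which varies much faster across the boundary than along it. To produce one, we move $\xi$ many times around a loop on the yield surface. A plane wave perturbation then undergoes parallel transport, and its angle of rotation depends on the wave vector. For a suitable complex wave vector, the rotation becomes the growth of a boundary layer. The effect is reminiscent of the near-critical reflection of internal waves \cite{DY}.

\subsection{Plan of the paper}
Section \ref{sec:2} contains the notation, the embeddings and the estimates in time. The directional scheme is carried out in Section \ref{sec:3}. Theorem \ref{teo:A} is proved in Section \ref{sec:4} and Theorem \ref{teo:B} in Section \ref{sec:5}. The Appendix contains the pointwise consequences of the flow rule.

\section{Preliminaries}\label{sec:2}

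\subsection{Notation}
We write $\ee_1,\dots,\ee_N$ for the canonical basis, $a\odot b$ for the symmetric part of $a\otimes b$, and $\|\cdot\|$ for the $L^2$ norm in space. Differences in space and time are denoted by
\[
\delta_{\mathbf h}\psi(x)=\psi(x+\mathbf h)-\psi(x),\qquad \Delta_k\psi(t)=\psi(t+k)-\psi(t),\qquad D_k=\frac{\Delta_k}{k}.
\]
We set $e=e(u)$, $e_D=e(u_D)$ and
\[
z=(\sigma,p),\qquad \tau=\sigma-\sigma_D,\qquad v=u-u_D.
\]
Both $e=\CC^{-1}\sigma+B\,p$ and $\xi$ are linear functions of $z$. We measure $z$ with the scalar product
\[
\langle z,z'\rangle=\CC^{-1}\sigma:\sigma'+\HH p\cdot p'.
\]
For any two states $z$ and $z'$, the relations \eqref{law} give
\begin{equation}\label{bilinear}
\sigma:e'=\langle z,z'\rangle+\xi\cdot p'.
\end{equation}
Until the end of Section \ref{sec:4}, constants may depend on $\Omega,\Gamma,T,\CC,\HH,B$, on the norms in \eqref{data} and on the cut-off functions. By the $W^{2,2}$ regularity of linear elasticity, \eqref{data} gives $z(0)\in W^{1,2}(\Omega)$.

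\subsection{Anisotropic Besov-Nikol'ski\u{\i} spaces}
Let $Q$ be a box with sides parallel to the axes and let $\mathbf t\in(0,1]^N$. The space $\mathcal N^{\mathbf t,2}_\infty(Q)$ consists of the functions $\psi\in L^2(Q)$ such that
\[
\sup_{h\ne0}\,|h|^{-t_j}\,\|\delta_{h\ee_j}\psi\|_{L^2(Q\cap(Q-h\ee_j))}<+\infty,\qquad j=1,\dots,N.
\]
The following embeddings are classical, see \cite{Ni}. For the whole space they can be found in \cite[Section 2.3]{BLPV}, and a box is reduced to that case by reflection and cut-off.

\begin{teo}\label{teo:emb}
We have $\mathcal N^{\mathbf t,2}_\infty(Q)\hookrightarrow W^{s,2}(Q)$ for $0<s<\min_j t_j$. If $\gamma=\sum_j 1/t_j>2$, we also have $\mathcal N^{\mathbf t,2}_\infty(Q)\hookrightarrow L^q(Q)$ for $1\le q<2\,\gamma/(\gamma-2)$.
\end{teo}

In the normal variable we need the limit case $\gamma=2$, in the following form.

\begin{lm}\label{lm:limit}
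Let $\psi\in L^2(0,r)$ satisfy $\|\delta_h\psi\|_{L^2(0,r-h)}\le M\sqrt h$ for $0<h<r$. Then
\[
\|\psi\|_{L^2(0,h)}\le C(r)\,\big(M+\|\psi\|_{L^2(0,r)}\big)\,\sqrt h\,|\log h|,\qquad 0<h<\min\{r,1/2\}.
\]
\end{lm}
\begin{proof}
Let $a(h)=h^{-1/2}\|\psi\|_{L^2(0,h)}$. If $2\,h\le r$, the norms of $\psi$ on $(0,h)$ and on $(h,2\,h)$ are both at least $(a(h)-M)\sqrt h$. Hence $a(h)\le a(2\,h)+M$. We iterate this until the length of the interval exceeds $r/2$.
\end{proof}

\subsection{Estimates in time}
From \eqref{equil} we get
\begin{equation}\label{work}
\int_\Omega\sigma:e\,dx=\int_\Omega\big(\tau:e_D+\sigma_D:e\big)\,dx.
\end{equation}
The stresses and the strains may be taken at different times. Thus \eqref{work} persists if we apply time derivatives or time differences to either of them. In particular, \eqref{ortho} and Korn's inequality give, for almost every $t$,
\begin{equation}\label{rate}
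\|\dot z(t)\|+\|\dot u(t)\|_{W^{1,2}}\le C\,\big(\|\dot u_D(t)\|_{W^{1,2}}+\|\dot\sigma_D(t)\|\big),
\end{equation}
with $C$ independent of the data.

\begin{lm}\label{lm:time}
For $0<k<T/2$ we have
\begin{equation}\label{time1}
\int_0^{T-k}\!\!\int_\Omega\Big(|\Delta_k\xi(t)\cdot\dot p(t)|+|\Delta_k\xi(t)\cdot\dot p(t+k)|\Big)\,dx\,dt\le C\,k^2,
\end{equation}
and
\begin{equation}\label{time2}
\int_0^{T-k}\|D_kz-\dot z\|^2\,dt\le C\,k.
\end{equation}
\end{lm}
\begin{proof}
By \eqref{flow} we have $\Delta_k\xi(t)\cdot\dot p(t)\le0\le\Delta_k\xi(t)\cdot\dot p(t+k)$. So the integrand in \eqref{time1} equals
\[
\Delta_k\xi\cdot\Delta_k\dot p=\Delta_k\sigma:\Delta_k\dot e-\frac12\,\frac{d}{dt}|\Delta_kz|^2.
\]
The last term contributes $O(k^2)$, by \eqref{rate}. By \eqref{work}, the other one can be replaced by $\Delta_k\tau:\Delta_k\dot e_D+\Delta_k\sigma_D:\Delta_k\dot e$. Both of these contribute $O(k^2)$, the second after an integration by parts in time. This proves \eqref{time1}.

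Next, \eqref{bilinear} and $\dot\xi\cdot\dot p=0$ give
\[
|D_kz-\dot z|^2=(D_k\sigma-\dot\sigma):(D_ke-\dot e)+D_k\xi\cdot\dot p-D_k\xi\cdot D_kp+\dot\xi\cdot D_kp.
\]
We show that each of the four terms has integral $O(k)$. For the first we use \eqref{work} and \eqref{rate}, since $D_ke_D-\dot e_D$ and $D_k\sigma_D-\dot\sigma_D$ are $O(k)$ in $L^2$. For the second we use \eqref{time1}. For the third we write
\[
D_k\xi\cdot D_kp=\frac1{k^2}\int_0^k\big(\Delta_{k-s}\xi(t+s)+\Delta_s\xi(t)\big)\cdot\dot p(t+s)\,ds,
\]
and apply \eqref{time1} with steps $k-s$ and $s$. For the fourth, Fubini's theorem gives
\[
\int_0^{T-k}\dot\xi\cdot\Delta_kp\,dt=\int_0^T\Big(\xi(\min\{s,T-k\})-\xi(\max\{s-k,0\})\Big)\cdot\dot p(s)\,ds.
\]
After integration over $\Omega$, the interval $k<s<T-k$ contributes $O(k^2)$ by \eqref{time1}. The two remaining intervals contribute $O(k^2)$ by \eqref{rate}.
\end{proof}

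\subsection{Flattening the boundary}\label{sec:flat}
Near a boundary point, after a rigid motion, $\Omega$ is the region above the graph of a $C^{1,1}$ function $\phi$. We compose all functions with the volume preserving map $y\mapsto(y',y_N+\phi(y'))$, without changing their names or their components. They are then defined on
\[
Q_r^+=(-r,r)^{N-1}\times(0,r).
\]
We take $r$ so small that the bottom face corresponds either to a subset of $\Gamma$, or to a set disjoint from $\Gamma$. The relations \eqref{law} and \eqref{flow} are unaffected. The symmetric gradient becomes
\[
E(\varphi)=\sum_{i<N}\partial_i\varphi\odot\ee_i+\partial_N\varphi\odot\nu,\qquad\mbox{ where }\nu=(-\nabla\phi,1).
\]
The field $\nu$ is Lipschitz and independent of $y_N$. The equilibrium equation reads
\begin{equation}\label{flateq}
\int\tau:E(\varphi)\,dy=\int\Big(\sum_{i<N}\tau\ee_i\cdot\partial_i\varphi+\tau\nu\cdot\partial_N\varphi\Big)\,dy=0.
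\end{equation}
It holds for every $\varphi\in W^{1,2}(Q_r^+)$ which vanishes near the top and lateral faces, and also on the bottom face if this lies in $\Gamma$.

\section{A directional scheme for gaining differentiability}\label{sec:3}

We work in the coordinates of Subsection \ref{sec:flat}. An estimate holds {\it locally} if it holds on $Q^+_{r'}$ for every $r'<r$. We abbreviate $L^a(0,T;L^2)$ to $L^aL^2$.

Fix $\zeta\in C_0^\infty((-r,r)^N)$ with $0\le\zeta\le1$, and a direction $\ee_j$. We write $\delta=\delta_{h\ee_j}$ and $\psi_h=\psi(\cdot+h\,\ee_j)$. Here $|h|$ is small, and $h>0$ if $j=N$. The quantities to be estimated are
\[
X=\sup_{t}\|\zeta\,\delta z(t)\|,\qquad \mathcal D=\int_0^T\!\!\int\zeta^2\,\delta\xi\cdot\delta\dot p,\qquad Y=\|\zeta\,\delta\dot z\|_{L^2L^2}.
\]
The integrand of $\mathcal D$ is nonnegative, by \eqref{monotone}. For $w\in W^{1,2}(Q_r^+)$ we have
\begin{equation}\label{comm}
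\delta E(w)=E(\delta w)+\partial_Nw_h\odot\delta\nu.
\end{equation}
Korn's inequality in $\Omega$, applied to $\zeta\,\delta w$, therefore gives
\begin{equation}\label{korn}
\|\zeta\,\delta\nabla w\|\le C\,\|\zeta\,\delta E(w)\|+C\,|h|\,\|w\|_{W^{1,2}}.
\end{equation}
We start with two inequalities valid in every direction.

\begin{lm}\label{lm:basic}
For $j=1,\dots,N$ and $0<k<T/2$ we have
\begin{equation}\label{basic1}
X^2+\mathcal D\le C\,h^2+C\,\sup_t\left|\int_0^t\!\!\int\zeta^2\,\delta\tau:\delta\dot e\right|,
\end{equation}
and
\begin{equation}\label{basic2}
Y^2\le C\left(k+\frac{\mathcal D}{k}+|h|+\left|\int_0^{T-k}\!\!\int\zeta^2\,\delta D_k\tau:\delta\dot e\right|\right).
\end{equation}
\end{lm}
\begin{proof}
By \eqref{bilinear},
\[
\frac12\,\frac{d}{dt}|\delta z|^2+\delta\xi\cdot\delta\dot p=\delta\tau:\delta\dot e+\delta\sigma_D:\delta\dot e.
\]
We multiply by $\zeta^2$ and integrate. The initial term is $O(h^2)$. The term containing $\sigma_D$ is at most $C\,|h|\,X$, after an integration by parts in time. Young's inequality gives \eqref{basic1}.

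In $Y^2$, the times $t>T-k$ contribute $O(k)$, by \eqref{rate}. For the other times, \eqref{bilinear} gives
\[
|\delta\dot z|^2=\langle\delta(\dot z-D_kz),\delta\dot z\rangle+\delta D_k\tau:\delta\dot e+\delta D_k\sigma_D:\delta\dot e-\delta D_k\xi\cdot\delta\dot p.
\]
The first term contributes at most $C\sqrt k\,Y$, by \eqref{time2}. The third contributes $O(|h|)$. The fourth contributes at most $\mathcal D/k+C\,k$, by \eqref{cross} and \eqref{time1}. This yields \eqref{basic2}.
\end{proof}

\begin{prop}[Tangential directions]\label{prop:tan}
For $j<N$ we have, locally,
\[
\|\delta z\|_{L^\infty L^2}+\|\delta\nabla u\|_{L^\infty L^2}\le C\,|h|,\qquad \|\delta\dot z\|_{L^2L^2}+\|\delta\nabla\dot u\|_{L^2L^2}\le C\,|h|^\frac12.
\]
On compact subsets of $\Omega$, the same estimates hold in every direction.
\end{prop}
\begin{proof}
Let $\widetilde\tau\in L^2$ satisfy \eqref{flateq}. Let $w\in W^{1,2}(Q_r^+)$ vanish on the bottom face, if this lies in $\Gamma$. We test with $\varphi=\zeta^2\,\delta w$ and with $\varphi(\cdot-h\,\ee_j)$, and subtract. This gives
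\[
\int\delta\widetilde\tau:E(\varphi)=-\int\widetilde\tau_h\,\delta\nu\cdot\partial_N\varphi.
\]
By \eqref{comm} and the product rule, we obtain
\begin{equation}\label{divcurl}
\left|\int\zeta^2\,\delta\widetilde\tau:\delta E(w)+\int\widetilde\tau_h\,\delta\nu\cdot\partial_N(\zeta^2\,\delta w)\right|\le C\,|h|\,\|\zeta\,\delta\widetilde\tau\|\,\|w\|_{W^{1,2}}.
\end{equation}
We also note that $\delta\dot e=\delta E(\dot v)+\delta\dot e_D$, with $\|\zeta\,\delta\dot e_D\|\le C\,|h|$.

We first take $\widetilde\tau=\tau(t)$ and $w=\dot v(t)$, and integrate in time. In the second integral of \eqref{divcurl} we move the time derivative from $v$ to $\tau$. By \eqref{rate} and \eqref{korn}, the result is bounded by
\[
C\,|h|\,\sup_t\|\partial_N(\zeta^2\,\delta v)\|\le C\,|h|\,(X+|h|).
\]
The other error terms obey the same bound, because $\|\zeta\,\delta\tau\|\le C\,(X+|h|)$. Thus \eqref{basic1} gives $X^2+\mathcal D\le C\,h^2$.

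We next take $\widetilde\tau=D_k\tau(t)$ and $w=\dot v(t)$. These are bounded in $L^2$ and $W^{1,2}$ respectively. Hence \eqref{divcurl} shows that the integral in \eqref{basic2} is $O(|h|)$. The choice $k=|h|$ gives $Y^2\le C\,|h|$. The estimates for $\nabla u$ and $\nabla\dot u$ follow from \eqref{korn}.

In the interior no flattening is needed and all translations are admissible, so the same proof applies.
\end{proof}

We now single out the components
\[
g=(\tau\nu,\ \partial_1u,\dots,\partial_{N-1}u).
\]

\begin{prop}[Transfer to the normal direction]\label{prop:good}
We have, locally,
\[
\|\delta_{h\ee_N}g\|_{L^\infty L^2}\le C\,h\qquad\mbox{ and }\qquad\|\delta_{h\ee_N}\dot g\|_{L^2L^2}\le C\,h^\frac12.
\]
\end{prop}
\begin{proof}
By \eqref{flateq} we have $\partial_N(\tau\nu)=-\sum_{i<N}\partial_i(\tau\ee_i)$. Moreover $\partial_N\partial_iu=\partial_i\partial_Nu$. Therefore
\begin{equation}\label{system}
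\partial_Ng=\sum_{i<N}\partial_iF_i,
\end{equation}
where each $F_i$ is a linear function of $(\tau,\partial_Nu)$ with constant coefficients. By Proposition \ref{prop:tan}, the right-hand side is locally in $L^\infty L^2$. This proves the first estimate.

The same proposition shows that tangential differences of $\dot g$ and $\dot F_i$, with step at most $h$, are locally $O(\sqrt h)$ in $L^2L^2$. Let $J_h$ be a standard mollification at scale $h$ in the variables $y'$ only. Since the derivatives of its kernel have zero mean, we get
\[
\|\dot g-J_h\dot g\|_{L^2L^2}\le C\,h^\frac12,\qquad\|\partial_iJ_h\dot F_i\|_{L^2L^2}\le C\,h^{-\frac12}.
\]
By \eqref{system}, the second bound gives $\|\delta_{h\ee_N}J_h\dot g\|_{L^2L^2}\le C\sqrt h$. We conclude by the triangle inequality.
\end{proof}

The embedding now gives information on all the components of the rate.

\begin{coro}[Gain of integrability]\label{coro:strip}
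Let $r'<r$ and $S_h=(-r',r')^{N-1}\times(0,h)$. For small $h>0$ we have
\[
\omega(h):=\big\|\,|\dot z|+|\dot\tau|+|\nabla\dot u|\,\big\|_{L^2((0,T)\times S_h)}\le C\,\sqrt h\,|\log h|.
\]
\end{coro}
\begin{proof}
Consider the function
\[
\psi(y_N)=\|(\dot g,\dot\sigma_D)(\cdot,\cdot,y_N)\|_{L^2((0,T)\times(-r',r')^{N-1})}.
\]
By Proposition \ref{prop:good} and \eqref{data}, it satisfies the hypothesis of Lemma \ref{lm:limit} on $(0,r')$. By Lemma \ref{lm:domination}, the integrand in $\omega$ is bounded by $C\,(|\dot g|+|\dot\sigma_D|)$.
\end{proof}

With this at hand, we return to Lemma \ref{lm:basic} in the remaining direction.

\begin{prop}[Normal direction]\label{prop:nor}
For $j=N$ we have, locally,
\[
\|\delta z\|_{L^\infty L^2}+\|\delta\nabla u\|_{L^\infty L^2}\le C\,h^\frac34\,|\log h|^\frac12,\qquad\|\delta\dot z\|_{L^2L^2}+\|\delta\nabla\dot u\|_{L^2L^2}\le C\,h^\frac38\,|\log h|^\frac14.
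\]
\end{prop}
\begin{proof}
We choose $r'$ such that $\zeta$ is supported in $(-r',r')^N$. Now $\delta\nu=0$, so that $\delta\dot e=E(\delta\dot u)$ and
\begin{equation}\label{split}
\delta\tau:\delta\dot e=\delta(\tau\nu)\cdot\delta\partial_N\dot u+\sum_{i<N}\delta\tau\,\ee_i\cdot\delta\partial_i\dot u.
\end{equation}
We set $\chi=\min\{1,y_N/h\}$ and divide the integral in \eqref{basic1} into two parts, with weights $\chi$ and $1-\chi$.
\vskip.2cm\noindent
{\bf The part with $\chi$.} The field $\delta\tau$ satisfies \eqref{flateq} for test functions vanishing on the bottom face. We use $\varphi=\chi\,\zeta^2\,\delta\dot u$ and get
\[
\left|\int\chi\,\zeta^2\,\delta\tau:\delta\dot e\right|\le C\,h\,\|\zeta\,\delta\tau\|\,\|\partial_N\dot u\|+\frac1h\int_{S_h}\zeta^2\,|\delta(\tau\nu)|\,|\delta\dot u|.
\]
We have $\|\delta\dot u\|_{L^2(S_h)}\le h\,\|\partial_N\dot u\|_{L^2(S_{2h})}$, while $\|\zeta\,\delta(\tau\nu)\|\le C\,h$ by Proposition \ref{prop:good}. After integration in time, this part is at most
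\begin{equation}\label{bound}
C\,h\,(X+h)+C\,h\,\omega(2\,h).
\end{equation}
\vskip.1cm\noindent
{\bf The part with $1-\chi$.} This is supported in $S_h$, and we use \eqref{split}. By Proposition \ref{prop:good}, the first term contributes at most $C\,h\,\omega(2\,h)$. In the other terms we integrate by parts in time, and use $\|\zeta\,\delta\partial_iu\|\le C\,h$, again from Proposition \ref{prop:good}. The terms at the initial and final times are at most $C\,h\,(X+h)$. The integral containing $\delta\dot\tau$ is at most $C\,h\,\omega(2\,h)$. So this part is bounded by \eqref{bound} too.
\vskip.2cm\noindent
By \eqref{basic1} and Corollary \ref{coro:strip}, we conclude that
\begin{equation}\label{XD}
X^2+\mathcal D\le C\,h^\frac32\,|\log h|.
\end{equation}
To estimate $Y$, we use \eqref{split} with $D_k\tau$ in place of $\tau$. The operator $D_k$ is a time average of the derivative. Thus in each product, one factor is $O(\sqrt h)$ in $L^2L^2$, by Proposition \ref{prop:good}. The other one, multiplied by $\zeta$, is $O(Y+h)$, by \eqref{korn} and \eqref{data}. Hence \eqref{basic2} becomes
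\[
Y^2\le C\left(k+\frac{\mathcal D}{k}+h+\sqrt h\,Y\right).
\]
We choose $k=h^{3/4}\,|\log h|^{1/2}$ and obtain $Y^2\le C\,k$ from \eqref{XD}. The estimates for $\nabla u$ and $\nabla\dot u$ follow from \eqref{korn}.
\end{proof}

\section{Global fractional estimate}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{teo:A}]
We cover $\overline\Omega$ by finitely many interior cubes and boundary charts. Let $0<s<3/4$. By Propositions \ref{prop:tan} and \ref{prop:nor}, in each of them $z(t)$ and $\nabla u(t)$ are bounded in $\mathcal N^{\mathbf t,2}_\infty$ with $\mathbf t=(1,\dots,1,s)$, uniformly in time. We apply Theorem \ref{teo:emb} with $\gamma=N-1+1/s$. Since $s$ is arbitrary and
\[
\lim_{s\to3/4}\frac{2\,\gamma}{\gamma-2}=\frac{6\,N+2}{3\,N-5},
\]
we get the bounds in $W^{s,2}$ and $L^q$ on each box.

On a box, the squared norm of $W^{s/2,2}$ is equivalent to
\[
\|\psi\|^2+\sum_{j=1}^N\int_0^{h_0}\frac{\|\delta_{h\ee_j}\psi\|^2}{h^{1+s}}\,dh,
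\]
for any fixed $h_0>0$. For $\psi=(\dot z,\nabla\dot u)$, the same two propositions show that the time integral of this quantity is finite.

Finally, the spaces $W^{s,2}$, $W^{s/2,2}$ and $L^q$ are preserved by bi-Lipschitz changes of variables and by multiplication by Lipschitz functions. We return to the original coordinates and conclude with a partition of unity. None of the constants involves $K$.
\end{proof}

\section{A counterexample in dimension three}\label{sec:5}

\subsection{Proof of Theorem \ref{teo:B}}
We write $\R^3_+=\{x_3>0\}$ and $B_r^+=B_r\cap\R_+^3$. After a rigid motion and a change of units, we may assume that
\[
\Omega\cap B_1=B_1^+,\qquad T=1,\qquad 2\,G=\kappa=1.
\]
Let $c=1+H$ and $\CC_0=\CC-c^{-1}\dev$. This tensor is positive definite on $\mathbb S$. We use $(u,\xi)$ as unknowns, so that \eqref{law} becomes
\begin{equation}\label{law2}
p=\frac{\dev e-\xi}{c},\qquad\sigma=\CC_0\,e+\frac\xi c.
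\end{equation}
The flow rule holds at a point if $p\equiv0$ and $|\xi|\le1$. It also holds if
\begin{equation}\label{ode}
\dot\xi=\dev\dot e-(\xi:\dot e)\,\xi,\qquad|\xi(0)|=1,
\end{equation}
and in addition
\begin{equation}\label{loading}
\xi:\dot e\ge0.
\end{equation}
Indeed, \eqref{ode} gives $|\xi|\equiv1$ and $c\,\dot p=(\xi:\dot e)\,\xi$. The theorem reduces to the following statement.

\begin{prop}[Building blocks]\label{prop:block}
For every integer $j\ge1$ there exist $u$, $\xi$ and $u_D$, smooth on $[0,1]\times\overline{\R^3_+}$ and vanishing for $|x|\ge2^{-j-3}$, with the following properties. The flow rule holds, with $p$ and $\sigma$ given by \eqref{law2}, and $u=u_D$ on $\{x_3=0\}$. The force $f=-\dive\sigma$ and the other data satisfy
\[
\|f\|_{C^j([0,1];L^2)}+\|u_D\|_{C^j([0,1];W^{2,2})}+\|p(0)\|_{W^{1,2}}\le2^{-j}.
\]
Finally, $\|\nabla^2u(1)\|\ge j$ if $j$ is odd, and $\|\nabla\sigma(1)\|\ge j$ if $j$ is even.
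\end{prop}

Assume this for the moment. We translate the $j$-th block to the point $2^{-j}\,\ee_1$ and sum over $j$. The series of the data converge, and give
\[
f\in C^\infty([0,1];L^2(\Omega)),\qquad u_D\in C^\infty([0,1];W^{2,2}(\Omega)),\qquad p(0)\in W^{1,2}(\Omega).
\]
We take $\sigma_D=e(U)$, where $-\dive e(U)=f$ in $\Omega$ and $U=0$ on $\partial\Omega$. Then $\sigma_D$ belongs to $C^\infty([0,1];W^{1,2}(\Omega))$.

Each block is a solution in $\Omega$. By \eqref{rate} and the energy estimate of linear elasticity at $t=0$, its norm in $W^{1,\infty}(0,1;W^{1,2}\times L^2)$ is $O(2^{-j})$. So the series of the blocks converges in this space. Since their supports are disjoint, the sum is a solution.

By construction, $u(1)\notin W^{2,2}(\Omega)$ and $\sigma(1)\notin W^{1,2}(\Omega)$. Then $p(1)\notin W^{1,2}(\Omega)$, by elliptic regularity. The functions $\nabla u,\sigma,p$ are continuous in time with values in $L^2$, so none of them is in $L^\infty(0,1;W^{1,2}(\Omega))$. This proves Theorem \ref{teo:B}. The next three subsections prove Proposition \ref{prop:block}.

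\subsection{Plane waves for the linearized system}
Let $n(t)$ be a smooth curve on the unit sphere of $Z$. Then $e=\xi=n(t)$ solves \eqref{ode}. We set $P_ne=\dev e-(n:e)\,n$. The linearization of \eqref{ode} and of the equilibrium equation around this state is
\begin{equation}\label{lin}
\dot\eta=P_n\,e(\dot w)-(\eta:\dot n)\,n,\qquad\eta:n=0,\qquad\dive\varsigma=0,\quad\mbox{ where }\varsigma=\CC_0\,e(w)+\frac\eta c.
\end{equation}
The first equation keeps $\eta:n$ constant in time. Under the constraint $\eta:n=0$, it says precisely that the time derivative of $\eta-\dev e(w)$ is parallel to $n$. We allow complex solutions, extending all products bilinearly.

We look for solutions of the form
\begin{equation}\label{wave}
w=-\frac{a(t)}{R}\,\exp(-R\,\kk\cdot x),\qquad\eta=\widehat\eta(t)\,\exp(-R\,\kk\cdot x).
\end{equation}
The amplitude of $\varsigma$ is $\widehat\varsigma=\CC_0(a\odot\kk)+\widehat\eta/c$, and equilibrium means $\widehat\varsigma\,\kk=0$. For $\kk$ in a complex neighborhood of $\R^3\setminus\{0\}$, this determines $a=a(\widehat\eta)$ linearly. We define an operator on $Z$ by
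\[
\BB(\kk)\,\widehat\eta=\widehat\eta-\dev\big(a(\widehat\eta)\odot\kk\big).
\]
It is holomorphic and homogeneous of degree $0$ in $\kk$. For real $\kk$ it is symmetric and $\BB\ge\mathrm{Id}$, because
\[
-\big(a(\widehat\eta_1)\odot\kk\big):\widehat\eta_2=c\,\CC_0\big(a(\widehat\eta_2)\odot\kk\big):\big(a(\widehat\eta_1)\odot\kk\big).
\]
For $\kk$ close to a real nonzero vector, \eqref{lin} thus reduces to
\begin{equation}\label{transport}
\frac{d\widehat\eta}{dt}=-\frac{\widehat\eta:\dot n}{n:\BB^{-1}n}\,\BB^{-1}n,\qquad\widehat\eta:n=0.
\end{equation}
If $n$ is $2\pi$-periodic, we call $\mathcal M(\kk)$ the map $\widehat\eta(0)\mapsto\widehat\eta(2\pi)$, acting on the four-dimensional space $n(0)^\perp$. For real $\kk$ the quantity $\BB\widehat\eta:\widehat\eta$ is conserved, so the eigenvalues of $\mathcal M(\kk)$ have modulus $1$.

\begin{lm}\label{lm:loop}
There exists a smooth $2\pi$-periodic curve $n$, with $n(t)\,\ee_3\ne0$ for every $t$, such that:
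\begin{enumerate}
\item for $\theta$ near $0$, the map $\mathcal M(\ee_3+\theta\,\ee_1)$ has a holomorphic eigenvalue $\varrho(\theta)$, with $\varrho'(0)=i\,\mu\,\varrho(0)$ and $\mu>0$;
\item if $\kk=\ee_3$ and $\widehat\eta(0)$ is an eigenvector for $\varrho(0)$, then neither $a(t)$ nor $\widehat\varsigma(t)$ vanishes identically.
\end{enumerate}
\end{lm}
\begin{proof}
Let $s_{lm}=\sqrt2\,\ee_l\odot\ee_m$ for $l<m$, and let $W\subset Z$ be the span of these three matrices. For a small $r>0$ we start from the loop
\[
n(t)=\frac{s_{12}+r\cos t\,s_{13}+r\sin t\,s_{23}}{\sqrt{1+r^2}}.
\]
\vskip.1cm\noindent
{\bf Step 1: the trace of $\mathcal M$ is not constant.} Let $\kk$ be real. By \eqref{transport}, the vector $\BB^{1/2}\widehat\eta$ is orthogonal to
\[
\widetilde n=\frac{\BB^{-1/2}n}{|\BB^{-1/2}n|},
\]
and its derivative is parallel to $\widetilde n$. Hence $\mathcal M(\kk)$ is conjugate to the parallel transport along the loop $\widetilde n$ on the unit sphere of $Z$.

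Take $\kk=\ee_j$ and $\widehat\eta=s_{lm}$. If $j\notin\{l,m\}$, then $a=0$ and $\BB s_{lm}=s_{lm}$. If $j\in\{l,m\}$, then $a\odot\kk=-s_{lm}/H$ and $\BB s_{lm}=\beta^2s_{lm}$, where $\beta=\sqrt{1+1/H}>1$. So $\widetilde n$ stays in $W$, and it is a positive multiple of
\[
s_{12}+\frac r\beta\,(\cos t\,s_{13}+\sin t\,s_{23})\quad\mbox{ if }\kk=\ee_3,\qquad s_{12}+r\,(\cos t\,s_{13}+\beta\sin t\,s_{23})\quad\mbox{ if }\kk=\ee_1.
\]
On the unit sphere of $W$, the first loop lies strictly inside the second. For small $r$, the enclosed areas satisfy $0<A_3<A_1<\pi$. The transport is the identity on $W^\perp$. On the tangent plane to the sphere of $W$ it is a rotation by the enclosed area, by the Gauss-Bonnet theorem. Therefore
\[
\tr\mathcal M(\ee_3)=2+2\cos A_3\ne2+2\cos A_1=\tr\mathcal M(\ee_1).
\]
\vskip.1cm\noindent
{\bf Step 2: choice of the normal direction.} Let $\kk_\alpha=(\sin\alpha,0,\cos\alpha)$. Outside a discrete set of values of $\alpha$, the eigenvalues of $\mathcal M(\kk_\alpha)$ are locally holomorphic, see \cite[Chapter II, Section 1]{Ka}. The trace is analytic and not constant. So on some real interval one of these eigenvalues is not constant. Also, $n(t)\,\kk_\alpha=0$ forces $\cos t=0$ and $\tan\alpha=\pm r$.

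We can thus pick a real $\alpha_0$ at which this eigenvalue differs from $1$ and has nonzero derivative, and such that $n(t)\,\kk_{\alpha_0}\ne0$ for every $t$. We rotate the loop about the $x_2$ axis, so that $\kk_{\alpha_0}$ becomes $\ee_3$. This is allowed because the material is isotropic. By homogeneity, we obtain an eigenvalue $\varrho(\theta)$ of $\mathcal M(\ee_3+\theta\,\ee_1)$ with $\varrho(0)\ne1$ and $\varrho'(0)\ne0$.

Since $|\varrho|=1$ for real $\theta$, we have $\varrho'(0)=i\,\mu\,\varrho(0)$ with $\mu\in\R\setminus\{0\}$. The function $\overline{\varrho(\overline\theta)}$ is an eigenvalue as well, so we may assume $\mu>0$.
\vskip.2cm\noindent
{\bf Step 3: proof of (2).} As $\varrho(0)\ne1$, the function $\BB\widehat\eta$ is not constant. Its derivative is therefore a nonzero multiple of $n(t)$ on some interval.

If $a\equiv0$, then $\BB\widehat\eta=\widehat\eta$ and $\widehat\eta\,\ee_3\equiv0$. This gives $n(t)\,\ee_3=0$ on that interval, which is excluded. If $\widehat\varsigma\equiv0$, taking the trace gives $a\cdot\ee_3=0$. Then $\widehat\eta$ and $\BB\widehat\eta$ lie in the span of $s_{13}$ and $s_{23}$, and so does $n(t)$ on that interval. This is impossible, since every arc of our loop spans a three-dimensional space.
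\end{proof}

\subsection{Amplification in the half-space}
Let $\mathcal X^m$ be the space of fields $\exp(i\,x_1)\,F(x_3)$ with $F\in W^{m,2}(0,\infty)$, endowed with the norm of $F$. We set $\mathcal X^\infty=\bigcap_m\mathcal X^m$. Observe that $\|\nabla\Psi\|_{\mathcal X^0}=\|\Psi\|_{\mathcal X^1}$.

Let $\mathbf D$ be a constant, symmetric and positive definite tensor on $\mathbb S$. For $\Psi\in\mathcal X^m$ and $b\in\mathbb C^3$, the problem
\begin{equation}\label{elliptic}
\dive(\mathbf D\,e(w)+\Psi)=0\ \mbox{ in }\R^3_+,\qquad w=b\,\exp(i\,x_1)\ \mbox{ on }\{x_3=0\},
\end{equation}
has a unique solution in $\mathcal X^1$, by Korn's inequality and the Lax-Milgram theorem. Solving the resulting ordinary differential system for the second derivatives, we get
\[
\|w\|_{\mathcal X^{m+1}}\le C\,(\|\Psi\|_{\mathcal X^m}+|b|).
\]
The solution operator depends smoothly on $\mathbf D$.

\begin{prop}\label{prop:ampl}
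Let $n$ be as in Lemma \ref{lm:loop}, and let $\mathcal O$ stand either for $\nabla w$ or for $\varsigma$. For every $M>0$ there exist $s<t$ and a solution of \eqref{lin}, smooth in time with values in $\mathcal X^\infty$, such that $w=0$ on $\{x_3=0\}$ and
\[
\|\mathcal O(t)\|_{\mathcal X^1}>M\,\|\eta(s)\|_{\mathcal X^1}.
\]
\end{prop}
\begin{proof}
Consider \eqref{lin} with the boundary value $w=b(t)\exp(i\,x_1)$. By \eqref{elliptic} with $\mathbf D=\CC_0$, we have $w=\mathcal W\eta+\mathcal W_1b$ for two fixed bounded operators. Differentiating the equilibrium equation in time, we find
\[
\dive\left(\Big(\CC_0+\frac{P_n}{c}\Big)\,e(\dot w)-\frac{\eta:\dot n}{c}\,n\right)=0.
\]
This is again of the form \eqref{elliptic}. We solve it for $\dot w$ and insert the result in \eqref{lin}. This gives
\begin{equation}\label{abstract}
\dot\eta=\mathcal L(t)\,\eta+\mathcal L_1(t)\,\dot b.
\end{equation}
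For every $m$, the operators $\mathcal L(t):\mathcal X^m\to\mathcal X^m$ and $\mathcal L_1(t):\mathbb C^3\to\mathcal X^m$ are bounded, smooth and periodic in $t$. The values of $\mathcal L_1(t)$ lie in the range of $P_{n(t)}$, so they are pointwise orthogonal to $n(t)$.

Conversely, let $\eta$ solve \eqref{abstract} with $b=0$, and let $\eta:n=0$ at one time. By uniqueness in \eqref{elliptic}, the pair $(\mathcal W\eta,\eta)$ solves \eqref{lin}.

Suppose that the statement fails for some $M$. Then Duhamel's formula for \eqref{abstract} shows that every solution in $\mathcal X^\infty$ with boundary value $b$ satisfies
\begin{equation}\label{duhamel}
\|\mathcal O(t)\|_{\mathcal X^1}\le M\,\|\eta(0)\|_{\mathcal X^1}+C\,M\int_0^t|\dot b|\,ds+C\,|b(t)|,\qquad t>0.
\end{equation}
We apply this to the wave \eqref{wave} with $\kk=\ee_3-(i/R)\,\ee_1$ and $R$ large. Then
\[
\exp(-R\,\kk\cdot x)=\exp(i\,x_1-R\,x_3)\qquad\mbox{ and }\qquad b=-\frac aR.
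\]
We take for $\widehat\eta(0)$ a unit eigenvector associated with $\varrho_R=\varrho(-i/R)$. The wave is multiplied by $\varrho_R$ after each period, and
\[
|\varrho_R|=1+\frac\mu R+O(R^{-2}).
\]
Along a sequence $R\to\infty$, these eigenvectors converge to an eigenvector for $\varrho(0)$. By part (2) of Lemma \ref{lm:loop}, there is $t_*\in[0,2\pi]$ at which the amplitude of $\mathcal O$ stays away from zero along this sequence.

Fix $S\ge1$ and let $t=t_*+2\pi\lfloor S\,R\rfloor$. For large $R$ in the sequence, we have
\[
\|\mathcal O(t)\|_{\mathcal X^1}\ge\frac{\exp(\mu\,S)}{C}\,\sqrt R,\qquad\|\eta(0)\|_{\mathcal X^1}\le C\sqrt R,\qquad\sup_{[0,t]}\big(|b|+|\dot b|\big)\le C\,\frac{\exp(\mu\,S)}{R},
\]
with $C$ independent of $S$ and $R$. Thus the last two terms of \eqref{duhamel} remain bounded as $R\to\infty$. We divide by $\sqrt R$ and pass to the limit, obtaining $\exp(\mu\,S)\le C^2M$. This is false for large $S$.
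\end{proof}

\subsection{Construction of the blocks}
The state $e=\xi=n(t)$ is not localized, and it satisfies \eqref{loading} only with equality. The next lemma removes both defects.

\begin{lm}\label{lm:base}
Let $n:[0,1]\to Z$ be smooth, with $|n|=1$ and $n(t)\,\ee_3\ne0$ for every $t$. There exist $r_0\in(0,1)$, $\varepsilon_0>0$ and pairs $(u^\varepsilon,\xi^\varepsilon)$ satisfying the flow rule, smooth in $(\varepsilon,t,x)\in[0,\varepsilon_0]\times[0,1]\times\overline{\R^3_+}$ and supported in a fixed ball, such that:
\begin{enumerate}
\item in $B_2^+$ they solve \eqref{ode} with $\xi^\varepsilon(0)=n(0)$, and $e(u^0)=\xi^0=n(t)$ there;
\item if $\varepsilon>0$, then $\xi^\varepsilon:e(\dot u^\varepsilon)>0$ on $[0,1]\times\overline{B^+_{r_0}}$.
\end{enumerate}
\end{lm}
\begin{proof}
Take a smooth compactly supported $\chi:[0,\infty)\to[0,1]$, with $\chi=1$ on $[0,2]$ and $0\le-r\,\chi'(r)\le1$. We set $u^0=\chi(|x|)\,n(t)\,x$ and $\xi^0=\dev e(u^0)$, so that $p=0$. We have
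\[
\nabla u^0=n\left(\chi\,\mathrm{Id}+|x|\,\chi'\,\frac{x\otimes x}{|x|^2}\right).
\]
The matrix in parentheses has operator norm at most $1$. Hence $|\xi^0|\le1$, and the flow rule holds.

Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,0]$ and $\psi'>0$ on $(0,\infty)$. We write $x'=(x_1,x_2,0)$ and $d(x)=d_0\,(1-|x'|^2)-x_3$, where $0<d_0<1$. For $\Lambda\ge1$ we define
\[
u^\varepsilon=u^0-\varepsilon\,\exp(\Lambda\,t)\,\psi(d(x))\,n(t)\,\ee_3.
\]
In $\overline{\R^3_+}$ the correction is supported in $\{|x'|\le1,\ x_3\le d_0\}\subset B_2$. In $B_2^+$ we have $e(u^\varepsilon)=n+\lambda\,D$, where
\[
\lambda=\varepsilon\,\exp(\Lambda\,t)\,\psi'(d(x))\ge0,\qquad D=(n\,\ee_3)\odot(\ee_3+2\,d_0\,x').
\]
We fix $d_0$ so small that $n:D\ge c_0>0$ for $|x'|\le1$.

In $B_2^+$ we let $\xi^\varepsilon$ solve \eqref{ode} with $\xi^\varepsilon(0)=n(0)$. It equals $n=\xi^0$ where $d\le0$, so we extend it by $\xi^0$. Since $\dot e=\dot n+\lambda\,(\Lambda\,D+\dot D)$ and $n:\dot n=0$, we have
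\[
\left|\frac d{dt}(\xi^\varepsilon-n)\right|\le C\,\Lambda\,\lambda+C\,|\xi^\varepsilon-n|.
\]
As $\dot\lambda=\Lambda\,\lambda$, Gronwall's lemma gives $|\xi^\varepsilon-n|\le C\,\lambda$, with $C$ independent of $\Lambda$ and $\varepsilon$. Therefore
\[
\xi^\varepsilon:\dot e=(\xi^\varepsilon-n):\dot n+\lambda\,\xi^\varepsilon:(\Lambda\,D+\dot D)\ge\lambda\,\big(\Lambda\,(c_0-C\,\lambda)-C\big).
\]
We choose $\Lambda$ large and then $\varepsilon_0$ small, so that the right-hand side is at least $\lambda$. This gives \eqref{loading}. It also gives (2), for any $r_0$ such that $d>0$ on $\overline{B_{r_0}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Fix $j$. Let $\mathcal O=\nabla w$ if $j$ is odd, and $\mathcal O=\varsigma$ if $j$ is even. For solutions of \eqref{lin} with zero boundary values, the linearized plastic strain $q=(\dev e(w)-\eta)/c$ satisfies $\|q\|_{\mathcal X^1}\le C\,\|\eta\|_{\mathcal X^1}$, with $C$ depending only on the material. Also, \eqref{lin} is invariant under affine changes of time. So Proposition \ref{prop:ampl} provides a curve $n$ and a solution on $[0,1]$ such that
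\begin{equation}\label{normalized}
\|q(0)\|_{\mathcal X^1}<2^{-j-2}\qquad\mbox{ and }\qquad\|\mathcal O(1)\|_{\mathcal X^1}>j+1.
\end{equation}
We apply Lemma \ref{lm:base} to this curve. We also fix $\vartheta\in C^\infty_0(B_{r_0})$ with $\int_{\{x_3=0\}}\vartheta^2=2$. For $\Psi\in\mathcal X^\infty$ we set
\[
[\Psi]_L(x)=\vartheta(x)\,\mathrm{Re}\,\Psi(x/L).
\]
A change of variable in $x_3$ and the Riemann-Lebesgue lemma give
\begin{equation}\label{layer}
\lim_{L\to0}L^{-\frac12}\,\big\|[\Psi]_L\big\|_{L^2(\R^3_+)}=\|\Psi\|_{\mathcal X^0}.
\end{equation}
From now on, constants may depend on all the objects just fixed, but not on the parameters $A$ and $L$.
\vskip.2cm\noindent
{\bf Step 1: an exact solution.} Let $A$ be large, and let $L$ be small depending on $A$. We set $\varepsilon=1/A$ and $\alpha=A\sqrt L$, and we require $\alpha\le\varepsilon$. We define
\[
u=u^\varepsilon+\alpha\,L\,[w]_L,\qquad u_D=u^\varepsilon.
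\]
These coincide on $\{x_3=0\}$. In $B_2^+$ we let $\xi$ solve \eqref{ode} with $e=e(u)$ and
\[
\xi(0)=\frac{\xi_0}{|\xi_0|},\qquad\mbox{ where }\xi_0=n(0)+\alpha\,[\eta(0)]_L.
\]
Outside the support of $\vartheta$ we have $\xi=\xi^\varepsilon$, and we extend $\xi$ accordingly. On that support, $\dot e$ and $\xi$ differ from $e(\dot u^\varepsilon)$ and $\xi^\varepsilon$ by $O(\alpha)$, uniformly. By part (2) of Lemma \ref{lm:base}, condition \eqref{loading} holds for small $L$. Hence $(u,\xi)$ is smooth and satisfies the flow rule everywhere.
\vskip.2cm\noindent
{\bf Step 2: expansion of the derivatives.} We claim that
\begin{equation}\label{expansion}
\nabla^2u=A\,L^{-\frac12}\,[\nabla^2w]_L+O(1),\qquad\nabla\xi=A\,L^{-\frac12}\,[\nabla\eta]_L+O(1),
\end{equation}
where the remainders are bounded in $C^j([0,1];L^2(\R^3_+))$. The first formula follows from the product rule, since $\alpha/L=A\,L^{-1/2}$. The second needs a proof only in $B_2^+$.

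Let $\mathcal S$ be the map which sends $(e,\xi_0)$ to the solution of \eqref{ode} with initial value $\xi_0/|\xi_0|$. By the implicit function theorem, $\mathcal S$ is smooth from $C^j([0,1];\mathbb S)\times(Z\setminus\{0\})$ to $C^j([0,1];Z)$. Let $I_0=(n,n(0))$. By \eqref{lin}, at every point of the half-space we have
\[
\mathcal S'(I_0)\,V=\eta,\qquad\mbox{ where }V=(e(w),\eta(0)).
\]
Now $\xi(\cdot,x)=\mathcal S(I(x))$, with $I(x)=(e(u)(\cdot,x),\xi_0(x))$. Uniformly in $B_2^+$, we have
\[
I=I_0+O(\varepsilon),\qquad\partial_lI=A\,L^{-\frac12}\,[\partial_lV]_L+O(1).
\]
The chain rule gives
\[
\partial_l\xi=A\,L^{-\frac12}\,[\partial_l\eta]_L+\big(\mathcal S'(I)-\mathcal S'(I_0)\big)\,A\,L^{-\frac12}\,[\partial_lV]_L+O(1).
\]
Since the linear solution is smooth in time with values in $\mathcal X^\infty$, the $C^j([0,1])$ norm of $L^{-1/2}\,[\partial_lV]_L$ is bounded in $L^2(\R^3_+)$. So the middle term is $O(\varepsilon\,A)=O(1)$. This proves \eqref{expansion}.
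\vskip.2cm\noindent
{\bf Step 3: rescaling.} We insert \eqref{expansion} into \eqref{law2}. As $\dive\varsigma=0$, the leading term of $f=-\dive\sigma$ vanishes. Hence
\[
\|f\|_{C^j([0,1];L^2)}+\|\nabla^2u_D\|_{C^j([0,1];L^2)}\le C.
\]
By \eqref{normalized} and \eqref{layer}, for small $L$ we also have
\[
\|\nabla p(0)\|\le2^{-j-2}A+C.
\]
In the same way, $\|\nabla^2u(1)\|$ if $j$ is odd, or $\|\nabla\sigma(1)\|$ if $j$ is even, is at least $(j+1)\,A-C$.

Finally, with $\rho=A^{-2}$, we replace $u$, $u_D$ and $\xi$ by
\[
\rho\,u(t,x/\rho),\qquad\rho\,u_D(t,x/\rho),\qquad\xi(t,x/\rho).
\]
This preserves the flow rule. In dimension three, it multiplies all the norms of this step by $\rho^{1/2}=1/A$. The support now has diameter $O(A^{-2})$, so Poincar\'e's inequality makes the lower order norms of the data as small as we wish. For large $A$, all the required properties hold.
\end{proof}

\appendix
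\section{Pointwise inequalities}

By a {\it history} we mean a curve $z=(\sigma,p)\in W^{1,2}(0,T)$ satisfying \eqref{law} and \eqref{flow}. If $(u,p)$ is a solution, then $z(\cdot,x)$ is a history for almost every $x$.

\begin{lm}
Let $z,z_1,z_2$ be histories, and write $\delta z=z_2-z_1$. For almost every $t$ we have
\begin{equation}\label{ortho}
\dot\xi\cdot\dot p=0,\qquad|\dot z|^2=\dot\sigma:\dot e,
\end{equation}
and
\begin{equation}\label{monotone}
\delta\xi\cdot\delta\dot p\ge0.
\end{equation}
Moreover, for $0<k<T-t$,
\begin{equation}\label{cross}
-\delta D_k\xi\cdot\delta\dot p\le\frac{\delta\xi\cdot\delta\dot p}{k}+|D_k\xi_1\cdot\dot p_1|+|D_k\xi_2\cdot\dot p_2|.
\end{equation}
\end{lm}
\begin{proof}
By \eqref{flow}, the function $s\mapsto\xi(s)\cdot\dot p(t)$ is maximal at $s=t$. Together with \eqref{bilinear}, this gives \eqref{ortho}. For \eqref{monotone}, we test the flow rule of each history with the other one and add. Testing instead with $\xi_2(t+k)$ and $\xi_1(t+k)$, we get
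\[
\Delta_k\xi_2\cdot\dot p_1\le(\xi_1-\xi_2)\cdot\dot p_1,\qquad\Delta_k\xi_1\cdot\dot p_2\le(\xi_2-\xi_1)\cdot\dot p_2.
\]
We expand the left-hand side of \eqref{cross} and apply these inequalities to the two mixed terms.
\end{proof}

\begin{lm}\label{lm:domination}
In the coordinates of Subsection \ref{sec:flat}, every solution satisfies, almost everywhere,
\[
|\dot z|+|\nabla\dot u|\le C\,\Big(|\dot\sigma\nu|+\sum_{i<N}|\partial_i\dot u|\Big).
\]
\end{lm}
\begin{proof}
Let $m$ be the quantity in parentheses. Since $|a\odot\nu|\ge|a|/\sqrt2$ for every vector $a$, the expression of $\dot e=E(\dot u)$ gives $|\partial_N\dot u|\le C\,(|\dot z|+m)$. Then by \eqref{ortho},
\[
|\dot z|^2=\sum_{i<N}\dot\sigma\ee_i\cdot\partial_i\dot u+\dot\sigma\nu\cdot\partial_N\dot u\le C\,m\,(|\dot z|+m).
\]
Young's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} H.-D. Alber, S. Nesenenko, Local $H^1$-regularity and $H^{1/3-\delta}$-regularity up to the boundary in time dependent viscoplasticity, Asymptot. Anal., {\bf 63} (2009).

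\bibitem{BLPV} L. Brasco, C. Leone, G. Pisante, A. Verde, Sobolev and Lipschitz regularity for local minimizers of widely degenerate anisotropic functionals, Nonlinear Anal., {\bf 153} (2017).

\bibitem{BFS} M. Bul\'{\i}\v{c}ek, J. Frehse, M. Specovius-Neugebauer, Regularity results for two standard models in elasto-perfect-plasticity theory with hardening, available on arXiv.

\bibitem{DY} T. Dauxois, W. R. Young, Near-critical reflection of internal waves, J. Fluid Mech., {\bf 390} (1999).

\bibitem{FL1} J. Frehse, D. L\"obach, Regularity results for three-dimensional isotropic and kinematic hardening including boundary differentiability, Math. Models Methods Appl. Sci., {\bf 19} (2009).

\bibitem{FL2} J. Frehse, D. L\"obach, Improved $L^p$-estimates for the strain velocities in hardening problems, GAMM-Mitt., {\bf 34} (2011).

\bibitem{FS} J. Frehse, M. Specovius-Neugebauer, Fractional interior differentiability of the stress velocities to elastic plastic problems with hardening, Boll. Unione Mat. Ital. (9), {\bf 5} (2012).

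\bibitem{HR} W. Han, B. D. Reddy, {\it Plasticity: Mathematical Theory and Numerical Analysis}, second edition, Springer, 2013.

\bibitem{Jo} C. Johnson, On plasticity with hardening, J. Math. Anal. Appl., {\bf 62} (1978).

\bibitem{Ka} T. Kato, {\it Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem{Kn1} D. Knees, On global spatial regularity in elasto-plasticity with linear hardening, Calc. Var. Partial Differential Equations, {\bf 36} (2009).

\bibitem{Kn2} D. Knees, On global spatial regularity and convergence rates for time-dependent elasto-plasticity, Math. Models Methods Appl. Sci., {\bf 20} (2010).

\bibitem{Ni} S. M. Nikol'ski\u{\i}, {\it Approximation of Functions of Several Variables and Imbedding Theorems}, Springer, 1975.

\bibitem{Se} G. A. Seregin, Differential properties of solutions of evolution variational inequalities in the theory of plasticity, J. Math. Sci., {\bf 72} (1994).

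\end{thebibliography}

\end{document}
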